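\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{statement}{Statement $\mathcal S(L)$}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Wtop}{W^{\mathrm{top}}}
\newcommand{\E}{\mathbb E}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title{Almost All Simple Lie Algebras and the Four Color Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bar-Natan restated the Four Color Theorem as a property of the Lie algebra
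$sl(2)$. We prove that all but finitely many simple Lie algebras have this
property.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a finite dimensional complex Lie algebra with an invariant
non-degenerate symmetric bilinear form, and let $G$ be a trivalent graph with
a cyclic order of the three half-edges at each vertex (an \emph{oriented}
trivalent graph). These data determine a number $W_L(G)$. Take a basis
$\{L_a\}$ of $L$ and its dual basis $\{L^a\}$. Label each edge by an index
$a$, and put $L_a$ on one of its halves and $L^a$ on the other. A vertex that
sees $X_1,X_2,X_3$ in cyclic order gets the factor
$\langle X_1,[X_2,X_3]\rangle$. Then $W_L(G)$ is the sum, over all labelings,
of the product of these factors.

For algebras of $N\times N$ matrices we use the trace form; in particular, $N$
is even in $sp(N)$. If $L$ is simple, the form is unique up to scale.
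Reorienting a vertex only changes the sign of $W_L(G)$. So for simple $L$,
neither choice affects whether $W_L(G)$ vanishes.

Throughout, $G$ is connected and has $v>0$ vertices, and $n=\frac v2+2$. We
take the following facts from \cite[section~6]{BN:Vassiliev} and
\cite{BN:4CT}. The numbers $W_{sl(N)}(G)=W_{gl(N)}(G)$, $W_{so(N)}(G)$ and
$W_{sp(N)}(G)$ are polynomials in $N$. The first has degree at most $n$, and
its coefficient of $N^n$, which we call $\Wtop(G)$, is non-zero exactly when
$G$ is planar and bridgeless. Now consider the following property of $L$.

\begin{statement}
Every connected oriented trivalent graph $G$ with $W_L(G)=0$ has $\Wtop(G)=0$.
\end{statement}

Bar-Natan~\cite{BN:4CT} showed that $\cS(sl(2))$ is equivalent to the Four
Color Theorem, and so it is true~\cite{AppelHaken}. We show that $sl(2)$ can
be replaced by almost any simple Lie algebra.

\begin{theorem}\label{main}
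The statement $\cS(L)$ holds for all but finitely many simple Lie algebras
$L$. More precisely:
\begin{enumerate}
\item There is an absolute constant $c$ such that for every $G$ and every real
$N$ with $|N|>c$, each of the three numbers
\[ |W_{sl(N)}(G)|,\qquad 2^{n-1}|W_{so(N)}(G)|,\qquad 2^{n-1}|W_{sp(N)}(G)| \]
is at least $(|N|-c)^n\,|\Wtop(G)|$.
\item The statements $\cS(sl(2^k))$ and $\cS(sp(2^k))$ hold for every
$k\geq1$.
\end{enumerate}
\end{theorem}

For a single graph, a polynomial is of course governed by its leading term
once $N$ is large. The content of (1) is that $c$ does not depend on $G$. Thus
the real roots of these three polynomials, taken over all bridgeless planar
trivalent graphs, form a bounded set. Part (1) gives the first sentence of the
theorem, and its proof does not use the Four Color Theorem. Part (2) does use
it, and contains $\cS(sl(2))$ as the case $k=1$.

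One polynomial handles all three series. Let $T$ be a loopless graph with a
sign $\epsilon_e=\pm1$ on each edge. For a set $D$ of edges, let $\Lambda_D$
be the Laplacian matrix, reduced modulo $2$, of the spanning subgraph with
edge set $D$. Put
\[ Z_{T,\epsilon}(t)=\sum_{D\subset E(T)}\Big(\prod_{e\in D}\epsilon_e\Big)\,
   t^{\rk\Lambda_D}, \]
where the rank is taken over $\FF$. Theorem~\ref{main} rests on two
propositions. The first is proved in section~\ref{planar}, and the second,
which is the main work, in section~\ref{small}.

\begin{proposition}\label{formulas}
Let $G$ be bridgeless and drawn in the plane, with all vertices oriented
counterclockwise. Let $T$ be its dual, a loopless planar graph with $n$
vertices. For $\sigma\in\{\pm1\}^{V(T)}$, let $\epsilon^\sigma$ give an edge
$ab$ the sign $-\sigma_a\sigma_b$, and let ``$-$'' denote the signing with all
signs negative. Then
\begin{gather*}
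 W_{sl(N)}(G)=2^{1-n}N^n\sum_\sigma Z_{T,\epsilon^\sigma}(1/N),\\
 W_{so(N)}(G)=2^{2-n}N^nZ_{T,-}(1/N),\qquad
 W_{sp(N)}(G)=2^{2-n}N^nZ_{T,-}(-1/N).
\end{gather*}
If $N=2^k$ with $k\geq1$, then $W_{sl(N)}(G)$ and $W_{sp(N)}(G)$ are at least
$2^vN^{-n}$ times the number of proper $4$-colorings of $T$.
\end{proposition}

\begin{proposition}\label{positive}
There is an absolute constant $c$ such that for every simple planar graph $T$
with $n$ vertices, every signing $\epsilon$, and every real $t$ with
$|t|<1/c$,
\[ Z_{T,\epsilon}(t)\geq(1-c|t|)^n. \]
\end{proposition}

To deduce the theorem we may assume that $\Wtop(G)\neq0$, and hence that $G$
is as in proposition~\ref{formulas}. Part (2) then follows from the last
sentence of that proposition and the Four Color Theorem. For part (1), note
that parallel edges of $T$ have equal signs in all the signings that occur.
Deleting one of two such edges halves $Z$, because $\Lambda_D$ and the sign of
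$D$ depend only on the parity of the number of these two edges that lie in
$D$. So if $m$ deletions make $T$ a simple graph $T'$, then
$Z_{T,\epsilon}=2^mZ_{T',\epsilon}$. Since $Z_{T',\epsilon}(0)=1$,
proposition~\ref{formulas} gives $\Wtop(G)=2^{m+1}$.
Proposition~\ref{positive} now gives
\[ Z_{T,\epsilon}(\pm1/N)\geq\tfrac12\Wtop(G)\,(1-c/|N|)^n, \]
and (1) follows.

\begin{remark}
One would like to have $\cS(L)$ for \emph{every} simple $L$. We neither prove
nor disprove this. Our constant is explicit but enormous ($c=2^{10^8}$ works).
The cases left open are the five exceptional algebras, and $sl(N)$ and $sp(N)$
with $N\leq c$ not a power of $2$. Remark~\ref{three} shows that improving the
constant in proposition~\ref{positive} cannot settle $sl(3)$.
\end{remark}

\subsection{Earlier work}
The relation between $W_{sl(2)}$ and colorings is due to
Penrose~\cite{Penrose}. For planar $G$, the polynomial $W_{so(N)}(G)$ is
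$\pm2^{-v/2}$ times the Penrose polynomial of $G$. At $N=3$ the Penrose
polynomial counts edge-3-colorings, and Aigner~\cite{Aigner} proved that at
each positive integer $N$ it is at least the number of proper $N$-colorings of
the dual (see also~\cite{EMM}). Together with the Four Color Theorem, this
gives $\cS(so(N))$ for all $N\geq3$. As far as we know, these algebras, which
include $sl(2)$, $sl(4)$ and $sp(4)$, are the only simple ones for which
$\cS(L)$ was known.

McPhail-Snyder and Miller~\cite{MSM} computed $W_{sl(N)}(G)$ for graphs with
up to $22$ vertices and examined its roots near $N=2$ in the planar case.
Baldridge and McCarty~\cite{BM} gave relations that remove a face with at most
five sides from the same polynomial. These relations have non-planar terms,
and they leave open whether such terms can be controlled.
Section~\ref{small} gives a way of controlling non-planar terms when $N$ is
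large.

Several of our tools are borrowed. The use of linear algebra over $\FF$ for
the Penrose polynomial goes back to Jaeger~\cite{Jaeger} and
Aigner~\cite{Aigner}, and we claim no novelty for the formula for $W_{so(N)}$.
The description of Lie algebras of Pauli matrices by quadratic forms is
standard; see~\cite{ACEB,Cuypers}. The model for proposition~\ref{positive} is
the theorem of Birkhoff and Lewis~\cite{BL} that chromatic polynomials of
loopless planar graphs are positive on $[5,\infty)$, with its proof by removal
of vertices of small degree (see also~\cite{Thomassen,Woodall}). Attaching
exponentially small errors to connected sets is an idea from cluster
expansions~\cite{KP}.

\section{Understanding $W_L$ on planar graphs}\label{planar}

For $k\geq1$ let $A=\FF^k\times\FF^k$, with the quadratic form
$q_+(\alpha,\beta)=\alpha\cdot\beta$ and the non-degenerate bilinear form
$B(u,u')=q_+(u+u')+q_+(u)+q_+(u')$. Let $w=(e_1,e_1)$, where $e_1$ is the
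first basis vector of $\FF^k$, and let
\[ q_-(u)=q_+(u)+B(u,w)=q_+(u+w)+1. \]
By a \emph{space} we mean one of the pairs $(A,q)$ with $k\geq1$ and
$q=q_\pm$. On a space, let $\psi=(-1)^q$ and let $\delta$ be the indicator
function of $0$. Then
\[ \psi(u+u')=\psi(u)\psi(u')(-1)^{B(u,u')}. \]
Let $t$ be the average of $\psi$, so that $t=\pm2^{-k}$ for $q=q_\pm$. The
average of $\delta$ is $t^2$.

Let $U$ be a finite set of variables ranging over $A$. We write $\E_x$ for the
average over $x\in U$, $\E_Y$ for the average over all variables in
$Y\subset U$, and $\E$ for $\E_U$. An \emph{even sum} is a sum of an even
number of the variables. A \emph{monomial} in $U$ is a product, possibly
empty, of functions $\psi(\ell)$ and $\delta(\ell)$, where the $\ell$ are even
sums. There are finitely many monomials, as $\psi^2=1$ and $\delta^2=\delta$.

\begin{lemma}\label{gauss}
Let $m$ be a monomial in $U$, and let $x\in U$.
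\begin{enumerate}
\item $\E_xm=t^jm'$, where $j\in\{0,1,2\}$ and the monomial $m'$ in
$U\setminus\{x\}$ do not depend on the space. If $m$ has a factor
$\delta(\ell)$ with $x$ occurring in $\ell$, one may take $j=2$.
\item Let $a_1,\dots,a_d$ be distinct variables other than $x$. Then
$\E_x\prod_i\psi(x+a_i)$ is $\delta(a_1+\dots+a_d)$ times a monomial if $d$ is
even, and $t$ times a monomial if $d$ is odd. For $d=1$ it is $t$, and for
$d=2$ it is $\delta(a_1+a_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $x$ occurs in $m$. Choose another variable $y$ and put
$z=x+y$. Every even sum involving $x$ is $z+\ell$, with $\ell$ an even sum not
involving $x$. If $m$ has a factor $\delta(z+\ell)$, then $\E_xm$ is $t^2$
times the result of substituting $\ell$ for $z$. Otherwise the factors
involving $x$ are
\[ \prod_{i=1}^d\psi(z+\ell_i)=\psi(z)^d(-1)^{B(z,\ell)}\prod_{i=1}^d\psi(\ell_i),
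   \qquad \ell=\ell_1+\dots+\ell_d. \]
The average of $\psi(z)^d(-1)^{B(z,\ell)}$ over $z$ is $\delta(\ell)$ for even
$d$ and $t\psi(\ell)$ for odd $d$. This proves (1), and taking $y=a_1$ gives
(2).
\end{proof}

From now on the vertices of a graph also serve as variables, and for an edge
$e=ab$ we write $\psi_e=\psi(a+b)$.

\begin{lemma}\label{average}
On every space, $Z_{T,\epsilon}(t)=\E\prod_{e}(1+\epsilon_e\psi_e)$.
\end{lemma}

\begin{proof}
By lemma~\ref{gauss}, $\E\prod_{e\in D}\psi_e=t^j$ with $j$ independent of the
space. To find $j$, take $k=1$ and $q=q_+$. The variables then form two
vectors $\alpha,\beta\in\FF^{V(T)}$, and the product is
$(-1)^{\alpha\cdot\Lambda_D\beta}$. Its average is $2^{-\rk\Lambda_D}$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{formulas}]
Both sides of each of the three formulas are polynomials in $N$, so we may
assume that $N=2^k$. For $u=(\alpha,\beta)\in A$, let $P_u$ be the Pauli
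matrix that acts on a basis $\{b_\gamma\}_{\gamma\in\FF^k}$ of $\mathbb C^N$
by $P_ub_\gamma=(-1)^{\beta\cdot\gamma}b_{\gamma+\alpha}$. Then $\tr P_u=0$
for $u\neq0$, and
\[ P_uP_{u'}=\pm P_{u+u'},\qquad P_uP_{u'}=(-1)^{B(u,u')}P_{u'}P_u,\qquad
   P_u^{\top}=P_u^{-1}=(-1)^{q_+(u)}P_u. \]
So the $P_u$ form a basis of $gl(N)$, with dual basis $P_u^{-1}/N$. Those with
$q_+(u)=1$ span $so(N)$. Those with $q_-(u)=1$ span $sp(N)$, which we realize
as $\{X:X^\top P_w=-P_wX\}$.

Compute $W_L(G)$ in these bases. A labeling of the edges by elements of $A$
contributes only if the three labels at each vertex add up to $0$. As $G$ is a
plane graph, such a labeling comes from exactly $N^2$ colorings $a\mapsto u_a$
of the faces, the edge between $a$ and $b$ being labeled $u_a+u_b$. Take out
the factor $1/N$ from each edge. Its two halves then carry a pair of mutually
inverse matrices $\pm P_{u_a+u_b}$, and all such pairs give the same
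contribution. So we may put $P_{u_a}^{-1}P_{u_b}$ on the half-edge that is
crossed from $a$ to $b$ by a counterclockwise turn around its vertex. The
three matrices at a vertex now satisfy $X_1X_2X_3=1$, and therefore
\[ \tr(X_1[X_2,X_3])=N(1-\chi_\Delta),\qquad
   \chi_\Delta=\prod_{e\in\Delta}\psi_e, \]
where $\Delta$ is the triangle of $T$ dual to the vertex. This holds for
either of $q_\pm$. There are $3v/2$ edges, $v$ vertices and $N^{2n}$
colorings, and $-\frac{3v}2+v-2+2n=n$. Hence
\begin{equation}\label{pauli}
 W_{gl(N)}(G)=N^n\,\E\prod_\Delta(1-\chi_\Delta).
\end{equation}

For $so(N)$ and $sp(N)$ we take $q=q_+$ and $q=q_-$ respectively, and keep
only the colorings with $\psi_e=-1$ on every edge. For these, every
$1-\chi_\Delta$ equals $2$, so
\begin{equation}\label{pauli2}
 W_L(G)=2^vN^n\,\E\prod_e\frac{1-\psi_e}2 .
\end{equation}
By lemma~\ref{average}, this gives the formulas for $so(N)$ and $sp(N)$.

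Next, expand the product in \eqref{pauli} over sets $R$ of triangles. The
mod~$2$ boundary of $R$ is a set $D$ of edges in which all degrees are even,
and $|D|\equiv3|R|\pmod2$. Each such $D$ bounds exactly two sets $R$. Thus
\[ \prod_\Delta(1-\chi_\Delta)
   =2\sum_{D\text{ with even degrees}}\ \prod_{e\in D}(-\psi_e)
   =2^{1-n}\sum_\sigma\prod_{e=ab}(1-\sigma_a\sigma_b\psi_e), \]
and lemma~\ref{average} gives the formula for $sl(N)$.

Finally, the functions averaged in \eqref{pauli} and \eqref{pauli2} are
non-negative. Color $T$ properly with the four colors $0$, $(e_1,0)$,
$(0,e_1)$ and $w$. The sum of two different colors has $q_-=1$, so this
coloring contributes $2^vN^{-n}$ to both $W_{gl(N)}(G)$ and $W_{sp(N)}(G)$.
\end{proof}

\section{Understanding $Z_{T,\epsilon}(t)$ for small $t$}\label{small}

We would like to remove vertices of small degree one at a time. But the
average over one vertex is a function of all its neighbors, and it need not be
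a combination of planar graphs on those neighbors. So we postpone the average,
and only declare the vertex a ``ghost''. An edge between two ghosts has an
effect of order $t$, and we trade it for a small error attached to a connected
set of ghosts. When several errors meet, we expand their product and bound
each term separately by induction. In this way the errors always lie on
disjoint sets, and planarity keeps providing a vertex of small degree.

For the rest of the paper, fix
\[ s=165,\qquad c=2^{20s^3}<2^{10^8}, \]
and a real number $\tau$ with $0<|\tau|<1/c$. We prove
proposition~\ref{positive} at $t=\tau$; at $t=0$ it is trivial.

\subsection{Averaging at $t=\tau$}
Consider the real algebra generated by $t$ and the monomials in $U$, whose
elements are functions on the disjoint union of the sets $A^U$ over all
spaces. Let $\cA(U)$ be its quotient by the ideal generated by $t-\tau$. Since
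$t$ takes infinitely many values, $\cA(\emptyset)=\mathbb R$. By
lemma~\ref{gauss} the operators $\E_x$ pass to these quotients, and so does
the substitution of one variable for another. Identities that hold on all
spaces remain true in $\cA(U)$, with $\tau$ in place of $t$. For example,
lemma~\ref{average} computes $Z_{T,\epsilon}(\tau)$, and for distinct
variables $a,b$,
\begin{equation}\label{contract}
 \E[\delta(a+b)F]=\tau^2\,\E[F|_{b=a}].
\end{equation}
Inequalities need not remain true, which is why proposition~\ref{positive}
needs a proof.

The algebra $\cA(U)$ is spanned by the monomials, so it is finite dimensional.
Let $\|F\|$ be the least value of $\sum|c_i|$ over all ways of writing
$F=\sum c_im_i$ with monomials $m_i$. This is a norm, and
$\|FF'\|\leq\|F\|\|F'\|$. Averaging and substitution do not increase it. For
$U\subset U'$ we regard $\cA(U)$ as a subalgebra of $\cA(U')$; averaging over
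$U'\setminus U$ shows that the norms agree.

The next lemma lets us restore the edges at a vertex after averaging over it.

\begin{lemma}\label{inverse}
Let $S=\prod_{i=1}^d(1+\epsilon_i\psi(x+a_i))$, where $x,a_1,\dots,a_d$ are
distinct and $d\leq s$. There is $S^*\in\cA(\{a_1,\dots,a_d\})$ with
$\|S^*\|\leq2^{s^2+1}$ and $S\cdot S^*\cdot\E_xS=S$.
\end{lemma}

\begin{proof}
Expand $S$ over the subsets $D$ of $\{1,\dots,d\}$. By lemma~\ref{gauss},
$\E_xS=\Psi+t\Omega$, where $\Psi$ comes from the $D$ of even size and
$\Omega$ from those of odd size. Each is a sum of at most $2^{s-1}$ monomials
with signs.

Fix a space and values of the $a_i$. The $D$ of even size with
$\sum_{i\in D}a_i=0$ form a group $K$ under symmetric difference. For $D\in K$
the sign $\gamma(D)=\prod_{i\in D}\epsilon_i\psi(x+a_i)$ does not depend on
$x$, and $\gamma$ is a character of $K$. The other $D$ of even size average to
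$0$. So $\Psi=\sum_{D\in K}\gamma(D)$ is $0$ or $|K|$, and $|K|$ is one of
$1,2,4,\dots,2^{s-1}$. If $\Psi=0$, then $\gamma(D)=-1$ for some $D\in K$, and
hence $S=0$ for every $x$.

Define a polynomial $p$ by $zp(z)=1-\prod_{j=0}^{s-1}(1-2^{-j}z)$. Then
$\Psi p(\Psi)$ is the indicator function of $\Psi\neq0$, so
$\Psi p(\Psi)S=S$. Averaging over $x$ gives
\[ \E_xS=\Psi p(\Psi)(\Psi+t\Omega)=\Psi\,\big(1+t\,p(\Psi)\Omega\big). \]
Now pass to the quotient algebra. We have
$\|p(\Psi)\|\leq\prod_{j=0}^{s-1}(1+2^{s-1-j})\leq2^{s^2}$, and so
$\|\tau p(\Psi)\Omega\|\leq\frac12$. Thus $1+\tau p(\Psi)\Omega$ has an
inverse of norm at most $2$. Take $S^*=p(\Psi)(1+\tau p(\Psi)\Omega)^{-1}$.
\end{proof}

\subsection{Networks}
The induction runs over the following objects.

\begin{definition}
A \emph{network} $\cN$ is a planar graph, possibly with loops and multiple
edges, together with the following data.
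\begin{itemize}
\item[(N1)] Each vertex is either \emph{solid} or a \emph{ghost}. Some edges
are \emph{live}, and each live edge $e$ has a sign $\epsilon_e$. Every live
edge has a solid end, and every ghost has at most $s$ live edges.
\item[(N2)] Some pairwise disjoint non-empty sets of ghosts are called
\emph{cells}. Each cell $C$ induces a connected subgraph, and has a set $M_C$
of \emph{marked} vertices. A marked vertex is either a ghost in $C$ or a solid
vertex adjacent to $C$. Every ghost in $C$ that has a live edge is marked.
\item[(N3)] Each cell $C$ has an \emph{error} $\phi_C\in\cA(M_C)$ with
$\|\phi_C\|\leq2^{-s\cost(C)}$, where
\[ \cost(C)=6s+6s\,\#\{\text{solid vertices in }M_C\}
   +4s\,\#\{\text{ghosts in }M_C\}+\#\{\text{live edges at }C\}. \]
\end{itemize}
In (N2), ``connected'' and ``adjacent'' refer to all edges, live or not. The
\emph{value} of $\cN$ is the real number
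\[ Z(\cN)=\E\Big[\prod_{e\text{ live}}(1+\epsilon_e\psi_e)
   \prod_{C}(1+\phi_C)\Big], \]
and the expression in brackets is its \emph{integrand}.
\end{definition}

A ghost that lies in no cell is \emph{loose}. The \emph{boundary} $\partial C$
of a cell consists of the solid vertices that lie in $M_C$ or are joined to
$C$ by a live edge. To \emph{kill} an edge is to declare it no longer live,
while keeping it in the graph. To \emph{dissolve} a cell is to forget it and
its error, so that its ghosts become loose. Both operations turn networks into
networks, since lowering a cost only weakens (N3). Call a network \emph{plain}
if it has no cells and its live edges form a simple graph.

\begin{lemma}\label{nonneg}
Every network has $Z(\cN)\geq0$.
\end{lemma}

\begin{lemma}\label{plain}
Every plain network has $Z(\cN)\geq(1-c|\tau|/2)^\nu$, where $\nu$ is twice
the number of solid vertices plus the number of ghosts that have a live edge.
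\end{lemma}

\begin{proof}[Proof of proposition~\ref{positive}]
Regard $T$ as a plain network with all vertices solid and all edges live. Its
value is $Z_{T,\epsilon}(\tau)$, and $\nu=2n$. Apply lemma~\ref{plain} and the
inequality $(1-c|\tau|/2)^2\geq1-c|\tau|$.
\end{proof}

Before proving the lemmas we record one computation. Suppose that the live
edges form a simple graph. For a ghost $g$, let $S_g$ be the product of the
factors $1+\epsilon_e\psi_e$ over its live edges. If $g$ has one live edge,
then $\E_gS_g=1+\epsilon\tau$. If it has two, ending at $a$ and $b$, then
\[ \E_gS_g=1+(\epsilon+\epsilon')\tau+\epsilon\epsilon'\delta,
   \qquad\text{where }\delta=\delta(a+b). \]
Call $g$ \emph{hard} if it has exactly two live edges and their signs are
opposite. In that case $\E_gS_g=1-\delta$ and $S_g=(1-\delta)S_g$.

Now let $Y$ be a set of ghosts whose live edges, $\ell$ in number, all end in
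a set of at most two solid vertices $a,b$. Put $S_Y=\prod_{g\in Y}S_g$. For
any $\phi$, put $\phi'=\E_Y(S_Y\phi)$, so that
$\|\phi'\|\leq2^\ell\|\phi\|$. Then
\begin{equation}\label{two}
 \E_Y[S_Y(1+\phi)]=\begin{cases}
   (1-\delta)(\lambda+\phi')&\text{if $Y$ contains a hard ghost,}\\
   \lambda+\phi'+\mu\delta&\text{otherwise.}\end{cases}
\end{equation}
Here $\lambda\geq(1-2|\tau|)^\ell$ and $\mu\geq0$ are numbers, and $\mu=0$
unless some ghost in $Y$ has live edges to both $a$ and $b$.

\begin{proof}[Proof of lemma~\ref{nonneg}]
We use induction on the triple (number of solid vertices, number of cells,
number of live edges), ordered lexicographically. In each step we assume that
the earlier steps do not apply.

\medskip\noindent
\emph{Step 1: the live edges do not form a simple graph.}
A live loop contributes the factor $1+\epsilon$. Two parallel live edges
contribute $(1+\epsilon\epsilon')(1+\epsilon\psi_e)$. So $Z(\cN)$ is $0$ or
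$2$ times the value of a network in which one more edge is killed.

\medskip\noindent
\emph{Step 2: there is a set $Y$ of four ghosts, all loose or all in one cell
$C$, such that each has a live edge and all their live edges end in a set of
at most two solid vertices.}
Apply \eqref{two} with $\phi=\phi_C$, or with $\phi=0$ if the ghosts are
loose. Here $\ell\leq8$ and $\lambda\geq\frac12$.

Form $\cN'$ as follows. If $Y$ contains a hard ghost, leave one such ghost
untouched. Kill all live edges of the other ghosts in $Y$. If $Y\subset C$,
also unmark these other ghosts, mark the solid ends of the $\ell$ edges, and
replace $\phi_C$ by $\phi'/\lambda$. At least three ghosts lose their marks
and their live edges, and at most two solid marks are added. So the cost of
$C$ drops by at least $12s+3-12s=3$, while the norm of its error grows by a
factor of at most $2^9$. Hence $\cN'$ is a network, with fewer live edges.

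If there is a hard ghost, the untouched one supplies the factor $1-\delta$ in
\eqref{two}, and $Z(\cN)=\lambda Z(\cN')$. The same equation holds if there is
none and $\mu=0$. If $\mu>0$, then \eqref{contract} gives
\[ Z(\cN)=\lambda Z(\cN')+\mu\tau^2Z(\cN''). \]
Here $\cN''$ is obtained by dissolving $C$ (if there is one), killing the live
edges at $Y$, and contracting a path $a$--$g$--$b$ with $g\in Y$ to one solid
vertex. In the remaining cells we substitute $a$ for $b$, which increases
neither costs nor norms. So $\cN''$ is a network with fewer solid vertices. In
all cases, induction gives
\begin{equation}\label{step2}
 Z(\cN)\geq\lambda Z(\cN')\geq(1-2|\tau|)^8Z(\cN')\geq0.
\end{equation}

\medskip\noindent
\emph{Step 3: some cell $C$ has $|\partial C|\leq2$.}
Apply \eqref{two} with $Y=C$ and $\phi=\phi_C$. Then
$\phi'\in\cA(\partial C)$, and
$\|\phi'\|\leq2^\ell2^{-s\ell}\leq2^{-\ell}\leq\lambda$. If
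$|\partial C|\leq1$, the right side of \eqref{two} is therefore a non-negative
number, and $Z(\cN)$ is this number times the value of the network with $C$
deleted.

Let $\partial C=\{a,b\}$. The monomials in $a,b$ are $1$, $\psi=\psi(a+b)$ and
$\delta=\delta(a+b)$. Put
\[ \pi_-=\tfrac12(1-\psi),\qquad \pi_+=\tfrac12(1+\psi)(1-\delta), \]
so that $1=\delta+\pi_++\pi_-$ and $\psi=\delta+\pi_+-\pi_-$. Since
$\|\phi'\|\leq\lambda$, the element $\lambda+\phi'$ is a non-negative
combination of the orthogonal idempotents $\delta,\pi_+,\pi_-$. Hence so is
the right side of \eqref{two}. Thus $Z(\cN)$ is a non-negative combination of
the values of three networks. In each of them $C$ is deleted, and then:
\begin{itemize}
\item for $\delta$, the vertices $a$ and $b$ are identified;
\item for $\pi_-$, they are joined by a negative live edge;
\item for $\pi_+$, they are joined by a positive live edge, and also by a path
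through a new loose hard ghost.
\end{itemize}
These graphs are planar, because $C$ is connected and adjacent to both $a$ and
$b$. Each network has fewer cells and no more solid vertices than $\cN$, so
induction applies.

\medskip\noindent
\emph{Step 4: finding a vertex of small degree.}
Let $r$ be the number of solid vertices. If $r=0$, there are no live edges,
and by step~3 there are no cells, so $Z(\cN)=1$. Let $r>0$. We claim that some
solid vertex $x$ satisfies
\begin{equation}\label{degree}
 \#\{\text{live edges at }x\}+\#\{\text{cells $C$ with }x\in\partial C\}\leq s.
\end{equation}

We use two consequences of Euler's formula. A simple planar graph on $p$
vertices has at most $3p$ edges. A simple planar bipartite graph with $p$
vertices on one side, and with all degrees at least $3$ on the other, has at
most $6p$ edges. (If it has $f$ edges, then $f\leq2(p+f/3)$.) Now sum the left
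side of \eqref{degree} over all solid $x$.
\begin{itemize}
\item Live edges with two solid ends contribute at most $6r$.
\item Ghosts with at least three live edges contribute at most $6r$.
\item Cells contribute $\sum_C|\partial C|\leq6r$. To see this, contract each
cell to a point and use step~3.
\item Group the ghosts with one or two live edges into families: one for each
cell, and one for the loose ghosts. The live edges of a family end in a set of
$p$ solid vertices, where $p=|\partial C|$ or $p=r$. The pairs of these
vertices that are joined through a ghost of the family form a planar graph, so
there are at most $3p$ such pairs. By step~2, each vertex and each pair is the
set of live neighbors of at most three ghosts of the family. So the family
contributes at most $3p+2\cdot3\cdot3p=21p$, and all families together
contribute at most $21(6r+r)=147r$.
\end{itemize}
The total is at most $165r=sr$, which proves the claim.

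\medskip\noindent
\emph{Step 5: turning $x$ into a ghost.}
Take $x$ as in \eqref{degree}. Let $Y$ be the set of ghosts joined to $x$ by a
live edge, and let $\cC$ be the set of cells with $x$ in their boundary. Form
$\cN_0$ by dissolving the cells in $\cC$, killing the edges from $x$ to $Y$,
and declaring $x$ a ghost. This is a network with fewer solid vertices, in
which $x$ and all members of $Y$ are loose. If $F$ is its integrand, then
\[ Z(\cN)=Z(\cN_0)+\sum_{(I,J)}\E[F\xi_{IJ}],\qquad
   \xi_{IJ}=\prod_{C\in I}\phi_C\prod_{h\in J}\epsilon_{xh}\psi(x+h). \]
The sum runs over the pairs $I\subset\cC$, $J\subset Y$ that are not both
empty. By \eqref{degree}, there are fewer than $2^s$ of them. Put
$\eta_{IJ}=2^{-s}$ if $I\neq\emptyset$, and $\eta_{IJ}=2^{19s^3}|\tau|$ if
$I=\emptyset$. In both cases $2^{19s^3}|\tau|\leq\eta_{IJ}\leq2^{-s}$.

We claim that for each $(I,J)$ one can add to $\cN_0$ a cell $C'$, with a set
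$M'$ of marks satisfying (N2), and find $\phi'\in\cA(M')$ such that
\begin{equation}\label{claim}
 \E[F\phi']=\E[F\xi_{IJ}]\qquad\text{and}\qquad
 \|\phi'\|\leq\eta_{IJ}\,2^{-s\cost(C')}.
\end{equation}
Grant this for the moment. Giving $C'$ the error $\phi'/\eta_{IJ}$ produces a
network with fewer solid vertices than $\cN$. Its value
$Z(\cN_0)+\eta_{IJ}^{-1}\E[F\xi_{IJ}]$ is non-negative by induction, and so is
$Z(\cN_0)$. Therefore
\begin{equation}\label{step5}
 Z(\cN)\geq\Big(1-\sum_{(I,J)}\eta_{IJ}\Big)Z(\cN_0)\geq0,
\end{equation}
which completes the induction.

It remains to prove \eqref{claim}. Write $\xi=\xi_{IJ}$,
$M=\bigcup_{C\in I}M_C$ and $\Sigma=\sum_{C\in I}\cost(C)$, with these costs
computed in $\cN$. Then $\|\xi\|\leq2^{-s\Sigma}$. There are three cases.

\smallskip
(a) \emph{$J=\emptyset$, $I=\{C\}$ and $x\notin M$.} Take $C'=C$, $M'=M$ and
$\phi'=\xi$. Since $x$ lies in $\partial C$ but is not marked, a live edge at
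$C$ has been killed. So $\cost(C')\leq\Sigma-1$, and \eqref{claim} holds.

\smallskip
In the other two cases we take $C'=\{x\}\cup J\cup\bigcup_{C\in I}C$. This set
is connected and consists of loose ghosts of $\cN_0$.

\smallskip
(b) \emph{Case \textup{(a)} does not apply, and either $J=\emptyset$ or
$\{x\}\cup J\subset M$.} Then $I\neq\emptyset$, and either $x\in M$ or
$|I|\geq2$. Take $M'=M\cup\{x\}$ and $\phi'=\xi$. Compared with $\Sigma$, the
cost of $C'$ saves $6s$: either the solid mark on $x$ disappears, or the
constant term is paid only once for two cells. The marked ghost $x$ and its
live edges add at most $5s$. So again $\cost(C')\leq\Sigma-1$.

\smallskip
(c) \emph{$J\neq\emptyset$ and $\{x\}\cup J\not\subset M$.} Choose $g\in J$
such that $x$ and $g$ are not both in $M$. Let $S_x$ and $S_g$ be the products
of the factors of the live edges at $x$ and at $g$ in $\cN_0$. Then
$F=S_xS_gF'$, where $F'$ involves neither $x$ nor $g$. Put
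$H=\E_x\E_g(S_xS_g\xi)$. We first show that
\begin{equation}\label{gain}
 \|H\|\leq2^{2s}\,|\tau|\,2^{-s\Sigma}.
\end{equation}
Write $\{x,g\}=\{y,z\}$ with $y\notin M$. Expand $S_x$, $S_g$ and
$\prod_{C\in I}\phi_C$ into monomials. This writes $S_xS_g\xi$ as a
combination of monomials whose coefficients have absolute values adding up to
at most $2^{2s}2^{-s\Sigma}$. In each monomial, $y$ occurs only in factors
$\psi(y+a)$ with distinct vertices $a$, and one of these vertices is $z$. If
the number of these factors is odd, $\E_y$ produces a factor $\tau$, by
lemma~\ref{gauss}(2). If it is even, $\E_y$ produces a factor $\delta(\ell)$
with $z$ occurring in $\ell$, and then $\E_z$ produces a factor $\tau^2$, by
lemma~\ref{gauss}(1). This proves \eqref{gain}.

Now take $\phi'=S_x^*S_g^*H$, with $S_x^*$ and $S_g^*$ from
lemma~\ref{inverse}. The elements $S_x^*$, $S_g^*$, $\E_xS_x$ and $\E_gS_g$
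involve only solid vertices of $\cN_0$. So
\[ \E_x\E_g(S_xS_g\phi')
   =\E_x\E_g\big[(S_xS_x^*\,\E_xS_x)(S_gS_g^*\,\E_gS_g)\,\xi\big]
   =\E_x\E_g(S_xS_g\xi). \]
Multiplying by $F'$ and averaging gives $\E[F\phi']=\E[F\xi]$. Let $M'$
consist of $M$, $x$, $J$, and the at most $2s$ solid vertices joined to $x$ or
$g$ by a live edge. Then (N2) holds, $\phi'\in\cA(M')$, and
\[ \cost(C')\leq\Sigma+6s+2s\cdot6s+(s+1)\cdot5s\leq\Sigma+18s^2. \]
Together with \eqref{gain} and lemma~\ref{inverse}, this gives
\[ \|\phi'\|\leq2^{2s^2+2+2s+18s^3}\,|\tau|\,2^{-s\cost(C')}
   \leq2^{19s^3}|\tau|\,2^{-s\cost(C')}, \]
and \eqref{claim} holds in this case too.
\end{proof}

\begin{proof}[Proof of lemma~\ref{plain}]
Use induction on $\nu$. If there are no solid vertices, the value is $1$.
Otherwise, since steps 1 and 3 of the last proof do not apply to a plain
network, either step 2 or step 5 does. The network $\cN'$ or $\cN_0$ that it
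produces is plain and has a smaller $\nu$. The factor $(1-2|\tau|)^8$ in
\eqref{step2} is at least $1-c|\tau|/2$. So is the factor in \eqref{step5},
because $I$ is always empty and hence
$\sum\eta_{IJ}\leq2^{19s^3+s}|\tau|\leq c|\tau|/2$.
\end{proof}

\begin{remark}\label{three}
By lemma~\ref{average}, $Z_{T,\epsilon}(\pm2^{-k})\geq0$ for every signed
graph and every $k\geq1$. In contrast, $Z_{T,\epsilon}(1/3)$ can be negative
for simple planar $T$. Let $T$ be $K_4$ with all signs positive, with a path
of two oppositely signed edges added in parallel to each of its six edges. For
$N=2^k$ and $q=q_+$, the value $Z_{T,\epsilon}(1/N)$ is $2^6N^{-6}$ times the
number of ordered triples of distinct non-zero vectors on whose span $q$
vanishes. There are $f(N)=(N-1)(N+2)/2$ choices for the first vector,
$2f(N/2)$ for the second, and $1+4f(N/4)$ for the third. Hence
\[ Z_{T,\epsilon}(1/N)=N^{-6}(N-1)(N^2-4)(N+4)(N^2+4N-24), \]
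which is negative at $N=3$. This is not a counterexample to $\cS(sl(3))$, but
a proof of $\cS(sl(3))$ along these lines would have to use the particular
signings in proposition~\ref{formulas}.
\end{remark}

\end{document}
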